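\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}

\title{The size and the shape of the smoothest average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{k,n}$ be the least norm on $\ell^2(\mathbb Z)$ of the operator $f\mapsto\nabla^k(u*f)$, among symmetric kernels $u:\{-n,\dots,n\}\to\mathbb R$ with sum $1$. Formulas for $C_{k,n}$ have been published for $k\leq3$. We prove that, for all $k,n\geq1$,
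\[
C_{k,n}=2\,\frac{(2k)^kn^n}{(n+k)^{n+k}}\exp\big(-\gamma_{k,n}\,\nu^{-1/3}\big),\qquad \nu=\frac{4kn(n+k)}{(2n+k)^2},
\]
where $1/6<\gamma_{k,n}<1$, and that $\gamma_{k,n}$ converges to a universal constant as $\min(k,n)\to\infty$. We show that all optimal kernels are positive and log-concave, and we find their asymptotic form on the whole support. Kernels with non-negative Fourier transform are treated as well. Finally, we determine the best constant on $\ell^p(\mathbb Z)$ up to an absolute factor, for all $k$, $n$ and $1\leq p\leq\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Among all ways of averaging a function at a prescribed scale, which one produces the smoothest output? Steinerberger \cite{St} raised this question for convolutions on $\mathbb R^d$ with non-negative kernels, and Kravitz and Steinerberger \cite{KS} formulated its discrete version. Let $\mathcal F_n$ be the set of symmetric kernels $u:\{-n,\dots,n\}\to\mathbb R$ with $\sum_ju(j)=1$. Let $\mathcal F_n^+$ consist of those for which $\widehat u(\xi)=\sum_ju(j)e^{-ij\xi}$ is non-negative. With $\nabla g(j)=g(j+1)-g(j)$, put
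\[
C_{k,n}=\min_{u\in\mathcal F_n}\ \sup_{f\neq0}\frac{\|\nabla^k(u*f)\|_{\ell^2(\mathbb Z)}}{\|f\|_{\ell^2(\mathbb Z)}},\qquad k,n\geq1,
\]
and define $C^+_{k,n}$ in the same way with $\mathcal F_n^+$. The minimizers are unique (see Lemma \ref{Lem:Reduction}), and we call them $u_{k,n}$ and $u^+_{k,n}$.

It was shown in \cite{KS} that $C_{1,n}=2/(2n+1)$ and $C^+_{2,n}=4/(n+1)^2$. Richardson \cite{Ri} computed $C_{2,n}$ and found that $u_{2,n}$ is close to the Epanechnikov kernel. Gait\'an, Garz\'on and Madrid \cite{GGM} proved that
\[
C^+_{4,n}=\frac{64}{(n+2)^2}\tan^2\frac{\pi}{2n+4},
\]
expressed $C_{3,n}$ and $C^+_{6,n}$ through elliptic functions, and established the relation $C^+_{2k,2n}=C_{k,n}^2$. They also explained why higher orders lead to hyperelliptic integrals. An implicit description of that kind would not by itself tell us how large the constants are, or even whether the optimal kernels are non-negative. We answer these questions for all orders and all scales.

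Set
\[
M_{k,n}=\frac{(2k)^kn^n}{(n+k)^{n+k}},\qquad \nu_{k,n}=\frac{4kn(n+k)}{(2n+k)^2},
\]
and note that $\frac45\min(k,n)\leq\nu_{k,n}\leq4\min(k,n)$. Our first main result is the following.

\begin{theorem}\label{Thm:Size}
Define $\gamma_{k,n}$ and $\gamma^+_{k,n}$ by
\[
C_{k,n}=2M_{k,n}\exp\big(-\gamma_{k,n}\,\nu_{k,n}^{-1/3}\big),\qquad
C^+_{k,n}=4M_{k,n}\exp\big(-2^{4/3}\gamma^+_{k,n}\,\nu_{k,n}^{-1/3}\big).
\]
\begin{enumerate}
\item For all $k,n\geq1$, both $\gamma_{k,n}$ and $\gamma^+_{k,n}$ lie in $(1/6,1)$.
\item There is a constant $\gamma$ such that $\gamma_{k,n}\to\gamma$ and $\gamma_{k,n}^+\to\gamma$ as $\min(k,n)\to\infty$, with no restriction on $k/n$.
\item The ratios $C_{k,n}/M_{k,n}$ and $C^+_{k,n}/M_{k,n}$ increase strictly with $k$. Moreover,
\[
\tfrac43M_{k,n}\leq C_{k,n}<2M_{k,n},\qquad C^+_{k,n}<4M_{k,n},
\]
and none of the constants $4/3$, $2$, $4$ can be improved.
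\end{enumerate}
\end{theorem}

In particular, the restriction $\widehat u\geq0$ asymptotically costs exactly a factor of $2$.

\begin{remark}\label{Rmk:Gamma}
The constant $\gamma$ comes from an equioscillating analogue of the Airy function. There is an entire function $A$ in the Laguerre--P\'olya class which tends to $0$ at $+\infty$ and whose critical values, from right to left, are $1,-1,1,\dots$. We shall show that, after an increasing affine change of variable,
\[
2A(z)=\exp\big(-\tfrac13z^{3/2}+(\gamma+o(1))z^{-1/2}\big),\qquad z\to+\infty.
\]
We do not have a closed form for $\gamma$. The formulas of \cite{KS,Ri,GGM} give $\lim_{n}\gamma_{k,n}\approx0.386$, $0.404$, $0.412$ for $k=1,2,3$.
\end{remark}

The definition of $\mathcal F_n$ allows negative weights. Our second main result says that the optimal kernel never uses them.

\begin{theorem}\label{Thm:Shape}
For all $k,n\geq1$, the kernels $u_{k,n}$ and $u^+_{k,n}$ are strictly positive on $\{-n,\dots,n\}$. If $k\geq2$, then both are log-concave:
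\[
u(j)^2\geq u(j-1)u(j+1),\qquad |j|<n.
\]
For $u_{k,n}$ the inequality is strict.
\end{theorem}

Thus the sharp constants do not change if one insists on $u\geq0$, as in the original problem of \cite{St}. Furthermore, convolution with $u_{k,n}$ is a contraction on every $\ell^p(\mathbb Z)$ and preserves unimodality \cite{KG}. The kernel $u_{1,n}$ is constant, whereas $u^+_{1,2}$ is not log-concave (see Remark \ref{Rmk:Example}).

Next we identify the kernels asymptotically. Consider
\[
\Lambda_{k,n}(j)=\binom{n+j+k-1}{k-1}\binom{n-j+k-1}{k-1}\Big/\binom{2n+2k-1}{2k-1},\qquad|j|\leq n,
\]
which is a discrete form of the Landau kernel $(1-x^2)^{k-1}$. It is constant for $k=1$ and parabolic for $k=2$. For large orders it has to be corrected by a factor between $1$ and $\sqrt2$.

\begin{theorem}\label{Thm:Kernel}
As $\min(k,n)\to\infty$, uniformly in $|j|\leq n$,
\[
u_{k,n}(j)=(1+o(1))\sqrt{1+\frac{j^2}{n(n+k)}}\ \Lambda_{k,n}(j).
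\]
The same formula holds for $u^+_{k,n}$.
\end{theorem}

One may also change the norm in which smoothness is measured. Hindov, Nitzan, Olsen and Rydhe \cite{HNOR} found the sharp inequality between $\|u\|_{\ell^1}$ and $\|\nabla^ku\|_{\ell^2}$, whose extremizers are discrete Landau kernels. Our last theorem concerns the operator norm on $\ell^p$.

\begin{theorem}\label{Thm:Lp}
There is an absolute constant $K$ such that, for all $k,n\geq1$ and $1\leq p\leq\infty$,
\[
\frac1K\leq\frac{1}{\min(k,n)^{|1/p-1/2|}M_{k,n}}\ \min_{u\in\mathcal F_n}\ \sup_{f\neq0}\frac{\|\nabla^k(u*f)\|_{\ell^p(\mathbb Z)}}{\|f\|_{\ell^p(\mathbb Z)}}\leq K.
\]
The upper bound is achieved by a positive kernel in $\mathcal F_n^+$ which does not depend on $p$.
\end{theorem}

As in \cite{KS,Ri,GGM}, the Fourier transform turns the $\ell^2$ problem into one about polynomials. For a real $s>0$ and an integer $m\geq1$, let
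\[
D(s,m)=\min\Big\{2^s\max_{[-1,1]}(1-x^2)^{s/2}|Q(x)|:\ \deg Q\leq m,\ Q(1)=1\Big\}.
\]
We use throughout the notation
\[
N=m+s,\quad a=\frac sN,\quad \nu=s(1-a^2),\quad M(s,m)=\frac{(4s)^sm^{m/2}}{(m+2s)^{s+m/2}},\quad \delta(s,m)=\log\frac{2M(s,m)}{D(s,m)}.
\]
Theorems \ref{Thm:Size} and \ref{Thm:Shape} will follow from the next three statements.

\begin{proposition}\label{Prop:Shape}
Write the minimizer for $D(s,m)$, with $x=\cos\zeta$, as a linear combination of $e^{i(2j-m)\zeta}$, $0\leq j\leq m$. Its coefficients are positive for $s>0$ and strictly log-concave for $s>1$.
\end{proposition}

\begin{proposition}\label{Prop:Bounds}
The function $\delta(s,m)$ decreases strictly with $s$. For $s\geq1/2$ we have $1/6<\nu^{1/3}\delta(s,m)<1$.
\end{proposition}

\begin{proposition}\label{Prop:Limit}
The quantity $\nu^{1/3}\delta(s,m)$ converges as $\min(s,m)\to\infty$.
\end{proposition}

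The minimizers are Chebyshev polynomials for a Jacobi weight. Such polynomials were studied by Lachance, Saff and Varga \cite{LSV} and, more recently, in \cite{BR,CR}. The quantity $M(s,m)$ is the lower bound supplied by weighted potential theory \cite{ST}. The leading factor $2$ is familiar from Bernstein's asymptotics for a fixed weight (see \cite{CR}) and from those of Lubinsky and Saff \cite{LS} for exponential weights. The term of order $\nu^{-1/3}$ is produced at the soft edge where the oscillation stops. Scaling limits of Chebyshev polynomials at a hard edge were recently found by Buchecker and Eichinger \cite{BE}.

Our method is to regard the order $s$ as time. The extremal polynomial then satisfies a non-local evolution equation. This equation preserves positivity and log-concavity of the coefficients, obeys a comparison principle, and has a family of elementary solutions.

\subsection{Organization of the paper}
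Section \ref{Sec:Flow} contains the reduction to polynomials and the evolution equation. Theorem \ref{Thm:Shape} is proved in Section \ref{Sec:Shape}. Section \ref{Sec:Bounds} gives parts (1) and (3) of Theorem \ref{Thm:Size}, and Section \ref{Sec:Limit} gives part (2). Theorems \ref{Thm:Kernel} and \ref{Thm:Lp} occupy Sections \ref{Sec:Kernel} and \ref{Sec:Lp}.

\section{Reduction to polynomials and variation of the order}\label{Sec:Flow}

We start from the weighted alternation theorem (see \cite[Section 2]{NSZ}). There is a unique monic polynomial of degree $m$ with least uniform norm on $[-1,1]$ for the weight $(1-x^2)^{s/2}$. It is real, and it is characterized by equioscillation at $m+1$ points. Let $P=P_s$ be its positive multiple for which
\[
F(x)=(1-x^2)^{s/2}P(x)
\]
has maximum modulus $1$ on $[-1,1]$. Then $F(x_i)=(-1)^{m-i}$ at points $-1<x_0<\dots<x_m<1$. These points are all the zeros of
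\[
\omega(x)=(x^2-1)P'(x)+sxP(x).
\]
The zeros of $P$ lie in $(x_0,x_m)$. By uniqueness, $P$ has the parity of $m$, so
\[
P(\cos\zeta)=\sum_{j=0}^mv_je^{i(2j-m)\zeta},\qquad v_j=v_{m-j},\quad v_0>0.
\]
For $s=1$ we have $P(\cos\zeta)=\sin(N\zeta)/\sin\zeta$, and all $v_j$ equal $1$.

The following reduction is a slight extension of the relation between the orders $k$ and $2k$ found in \cite{GGM}.

\begin{lemma}\label{Lem:Reduction}
We have $D(s,m)=2^s/P(1)$, and the only minimizer is $P/P(1)$. Moreover,
\[
C_{k,n}=D(k,2n),\qquad C^+_{k,n}=D(k/2,n)^2.
\]
The optimal kernels are unique. Up to a shift, they are $v/P(1)$ with $(s,m)=(k,2n)$ and $(v*v)/P(1)^2$ with $(s,m)=(k/2,n)$, respectively.
\end{lemma}

\begin{proof}
Lagrange interpolation gives $Q(1)=\sum_i(-1)^{m-i}\lambda_iQ(x_i)$ for $\deg Q\leq m$, with all $\lambda_i>0$. Hence the inequalities $|Q(x_i)|\leq|P(x_i)|$ imply $|Q(1)|\leq P(1)$, and then $Q(1)=P(1)$ forces $Q=P$. This proves the first claim.

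By Plancherel's theorem, the norm of $f\mapsto\nabla^k(u*f)$ is $\max_\zeta|2\sin\zeta|^k|\widehat u(2\zeta)|$. The functions $\widehat u(2\zeta)$, $u\in\mathcal F_n$, are the even real polynomials in $\cos\zeta$ of degree at most $2n$ that equal $1$ at $\zeta=0$. This settles the case of $\mathcal F_n$.

For $u\in\mathcal F_n^+$, the Fej\'er--Riesz theorem gives real $c_j$ with sum $1$ such that
\[
\widehat u(2\zeta)=\Big|\sum_{j=0}^nc_je^{i(2j-n)\zeta}\Big|^2=Q(x)^2+(1-x^2)\widetilde Q(x)^2,\qquad x=\cos\zeta.
\]
Here $Q$ and $\widetilde Q$ are real, $\deg Q\leq n$, $\deg\widetilde Q<n$ and $Q(1)=1$. So the norm is at least $D(k/2,n)^2$. Equality holds exactly when $Q=P/P(1)$ and $\widetilde Q$ vanishes at every $x_i$, which means $\widetilde Q=0$.
\end{proof}

We record that
\begin{equation}\label{Dictionary}
M(k,2n)=M(k/2,n)^2=M_{k,n},\qquad \nu(k,2n)=2\nu(k/2,n)=\nu_{k,n}.
\end{equation}

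Now fix $m$ and let $s$ vary. With $t=x^2-1$ and $x\geq1$, put
\[
U(t)=\log P(x),\qquad H(t)=\frac{x\,\omega(x)}{P(x)}=(1+t)\big(s+2tU'(t)\big).
\]
Since the zeros $z$ of $P$ are symmetric about the origin,
\begin{equation}\label{HConcave}
H(t)=s+Nt+\sum_{P(z)=0}\frac{z^2t}{t+1-z^2}.
\end{equation}
Thus $H$ is positive and concave on $[0,\infty)$.

\begin{lemma}\label{Lem:Flow}
The polynomial $P_s$ depends smoothly on $s>0$ and tends to the Chebyshev polynomial $T_m$ as $s\to0$. It satisfies
\begin{equation}\label{Nodes}
(\partial_sP)(x_i)=-\tfrac12\log(1-x_i^2)\,P(x_i),\qquad0\leq i\leq m,
\end{equation}
and, for $t\geq0$,
\begin{equation}\label{Flow}
\partial_sU(t)=\frac12\int_0^\infty\left(\frac{H(\tau)-H(t)}{(\tau-t)H(\tau)}-\frac1{1+\tau}\right)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Regard $F(x_i)=(-1)^{m-i}$ and $\omega(x_i)=0$ as equations for the coefficients of $P$ and the points $x_i$. Since $F'(x_i)=0$, the Jacobian is block triangular. Its diagonal blocks are a weighted Vandermonde matrix and $\operatorname{diag}(\omega'(x_i))$, and both are invertible. The implicit function theorem gives a smooth local solution. This solution equioscillates, because $F$ has no other critical points in $(-1,1)$, so it is $P_s$. Differentiating $F(x_i)=\pm1$ gives \eqref{Nodes}.

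By extremality, the leading coefficient of $P_s$ is at least that of $T_m$. The family $P_s$ stays bounded as $s\to0$, and every limit point has modulus at most $1$ on $[-1,1]$. Hence $P_s\to T_m$.

Finally,
\[
P(x)\,\frac{H(\tau)-H(t)}{(\tau-t)H(\tau)}=\frac{H(\tau)P(x)-x\,\omega(x)}{(1+\tau-x^2)H(\tau)}
\]
is a polynomial in $x$ of degree at most $m$, whose value at $x_i$ is $P(x_i)/(1+\tau-x_i^2)$. Therefore $P(x)$ times the right-hand side of \eqref{Flow} is a polynomial of degree at most $m$ with the values \eqref{Nodes}. It must be $\partial_sP$.
\end{proof}

\section{Positivity and log-concavity of the optimal kernels}\label{Sec:Shape}

We first translate \eqref{Flow} into equations for the coefficients $v_j$. Given real numbers $w_0,\dots,w_m$ with positive sum, put
\[
\bar\jmath=\frac{\sum_iiw_i}{\sum_iw_i},\qquad Z_j=\sum_{i>j}(i-\bar\jmath)w_i=\sum_{i\leq j}(\bar\jmath-i)w_i,\qquad-1\leq j\leq m.
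\]
The sequence $Z$ is a discrete form of the zero bias transform from Stein's method \cite{GR}. If $w\geq0$ and $w_0,w_m>0$, then $Z_j>0$ for $0\leq j<m$. Indeed, one can use the first sum when $j\geq\bar\jmath$ and the second otherwise. Also $Z_{-1}=Z_m=0$.

For $\eta\in\mathbb R$, apply this construction to $w_j=v_je^{2j\eta}$ and set $S_j(\eta)=e^{-2j\eta}(Z_{j-1}+Z_j)$.

\begin{lemma}
With $\tau=\sinh^2\eta$, we have
\begin{equation}\label{CoefFlow}
\partial_sv_j=\frac12\int_0^\infty\left(\frac{sv_j+S_j(\eta)+S_j(-\eta)}{H(\tau)}-\frac{v_j}{1+\tau}\right)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $q(y)=P(\cosh y)=\sum_jv_je^{(2j-m)y}$, $\mu=q'/q$ and $t=\sinh^2y$. Then $H(t)=s\cosh^2y+\mu(y)\sinh y\cosh y$. Since $\tau-t=\sinh(\eta-y)\sinh(\eta+y)$ and $\mu$ is odd,
\[
\frac{H(\tau)-H(t)}{\tau-t}=s+\frac12\sum_\pm\big(\mu(y)-\mu(\pm\eta)\big)\coth(y\mp\eta).
\]
Put $z=e^{2(y-\eta)}$. As $\mu(\eta)=2\bar\jmath-m$ and $(j-\bar\jmath)w_j=Z_{j-1}-Z_j$, we get
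\[
\tfrac12\big(q'(y)-\mu(\eta)q(y)\big)\coth(y-\eta)=e^{-my}\,\frac{z+1}{z-1}\sum_j(j-\bar\jmath)w_jz^j=\sum_jS_j(\eta)e^{(2j-m)y}.
\]
Now multiply \eqref{Flow} by $q(y)$ and compare coefficients.
\end{proof}

The next inequality shows that this vector field points into the cone of log-concave sequences.

\begin{lemma}\label{Lem:Stein}
Let $w_0,\dots,w_m$ be positive and log-concave, and let $\sigma_j=(Z_{j-1}+Z_j)/w_j$. If $0<j<m$ and $w_j^2=w_{j-1}w_{j+1}$, then $\sigma_{j-1}-2\sigma_j+\sigma_{j+1}<0$.
\end{lemma}

\begin{proof}
After scaling, and reversing the sequence if necessary, we have $w_j=1$ and $w_{j\pm1}=\theta^{\pm1}$ with $\theta\leq1$. Put $d=j-\bar\jmath$. The relations $Z_{i-1}-Z_i=(i-\bar\jmath)w_i$ give
\[
\sigma_{j-1}=2\theta(Z_j+d)+d-1,\qquad\sigma_j=2Z_j+d,\qquad\sigma_{j+1}=2Z_j/\theta-d-1.
\]
So the claim is that $(1-\theta)^2Z_j/\theta<1+(1-\theta)d$, which is clear if $\theta=1$.

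Let $\theta<1$, and extend $w$ by zero. By log-concavity, $w_{j+l}/\theta^l$ is non-increasing in $l\geq0$. Comparison with the geometric distribution yields
\[
\Sigma:=\sum_{l\geq1}w_{j+l}<\frac\theta{1-\theta},\qquad\bar l:=\frac1\Sigma\sum_{l\geq1}lw_{j+l}\leq\frac1{1-\theta},
\]
the latter by Chebyshev's sum inequality. Since $Z_j=\Sigma(\bar l+d)$ is positive, it is less than $\frac\theta{1-\theta}\big(\frac1{1-\theta}+d\big)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Shape}]
As $s\to0$, the nodes $x_i$ tend to the zeros of $(x^2-1)T_m'(x)$, and $v\to(\frac12,0,\dots,0,\frac12)$. By \eqref{Nodes},
\[
\frac{\partial_sP}{-\frac12\log(1-x_m^2)}\longrightarrow\frac{xT_m'(x)}{m^2}=\frac{\cos\zeta\,\sin m\zeta}{m\sin\zeta}.
\]
The coefficients of the limit are $\frac1m(\frac12,1,\dots,1,\frac12)$. Hence, for small $s$, every $v_j$ is strictly increasing and therefore positive.

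Suppose that there is a first $s>0$ at which some $v_j$ vanishes. There $\partial_sv_j\leq0$. But $v\geq0$ and $v_0=v_m>0$, so $S_j(\eta)>0$ for all $\eta$, and \eqref{CoefFlow} gives $\partial_sv_j>0$. This contradiction proves positivity.

Next let $L_j=\log(v_{j-1}v_{j+1}/v_j^2)$ for $0<j<m$. Note that $S_j(\eta)/v_j$ is the number $\sigma_j$ attached to $w_i=v_ie^{2i\eta}$, and that passing from $v$ to $w$ does not change any $L_j$. By \eqref{CoefFlow} and Lemma \ref{Lem:Stein}, we have $\partial_sL_j<0$ whenever $L_j=0$ and all $L_i\leq0$. At $s=1$ all $L_j$ vanish, so they are negative for $s$ slightly larger than $1$. The same sign condition rules out a first return of any of them to $0$.
\end{proof}

Theorem \ref{Thm:Shape} now follows from Lemma \ref{Lem:Reduction}, because a convolution of positive log-concave sequences is log-concave \cite{KG}.

\begin{remark}\label{Rmk:Example}
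For $(s,m)=(1/2,2)$, the sequence $v$ is proportional to $(1,c,1)$ with $c=4X-2>0$, where equioscillation gives $4\cdot5^{-5/4}X^{5/4}=1-X$. Thus $X<0.7$ and $c^2<2/3$. So $u^+_{1,2}$, which is proportional to $(1,2c,2+c^2,2c,1)$, is not log-concave.
\end{remark}

\section{The sharp constants for all orders and all scales}\label{Sec:Bounds}

In this section we trap $H$ between elementary functions that obey the same evolution equation.

\subsection{Preliminaries: Explicit solutions and a comparison principle}
We call $\widetilde U(s,t)$ a \emph{solution} if
\begin{itemize}
\item $\widetilde U-\frac m2\log(1+t)$ is a smooth function of $s>0$ and of $1/(1+t)\in[0,1]$;
\item $\widetilde H=(1+t)(s+2t\partial_t\widetilde U)$ is positive;
\item the pair $\widetilde U,\widetilde H$ satisfies \eqref{Flow}.
\end{itemize}
The function $U$ is a solution. For every solution, $\widetilde H(0)=s$ and $\widetilde H-Nt$ is a smooth function of $1/(1+t)$.

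For $0<\alpha<1$, define
\begin{equation}\label{Model}
r=\sqrt{\frac{t+\alpha^2}{1+t}},\qquad U^\alpha=\frac m2\log\frac{1+t}{1-\alpha^2}+N\log(1+r)-s\log(\alpha+r).
\end{equation}
Direct differentiation gives
\begin{equation}\label{ModelDer}
H^\alpha=\frac{Nt+s\alpha}r,\qquad\partial_sU^\alpha=\log\frac{1+r}{\alpha+r},\qquad\partial_\alpha U^\alpha=\frac{N\alpha-s}{(1-\alpha^2)\,r}.
\end{equation}
Put $E^\alpha=U+\log2-U^\alpha$. Since $U^a(0)=\log(2^s/M(s,m))$, we have
\begin{equation}\label{Split}
\delta(s,m)=E^a(0)=E^\alpha(0)+\Delta(\alpha),\qquad\Delta(\alpha):=\int_a^\alpha\frac{Nx-s}{x(1-x^2)}\,dx.
\end{equation}
For $a\leq\alpha<1$, we also define $\beta\in[0,\alpha)$ and $c$ by
\[
\beta^2=\frac{\alpha(N\alpha-s)}{N-s\alpha},\qquad c(s,\alpha)=N\artanh\beta-s\artanh\frac\beta\alpha.
\]
The last expression is stationary in $\beta$ at this value of $\beta$. Hence, for $\alpha>a$,
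\begin{equation}\label{cDer}
\partial_\alpha c=\frac{N\alpha-s}{(1-\alpha^2)\beta},\qquad\partial_sc=-\int_\alpha^1\frac{\beta\,d\rho}{\rho^2-\beta^2}.
\end{equation}
In particular, $c$ increases from $0$ to $\infty$ as $\alpha$ goes from $a$ to $1$.

\begin{lemma}\label{Lem:Model}
If $\alpha(s)\in[a,1)$ is such that $c(s,\alpha(s))$ is constant, then $U^{\alpha(s)}$ is a solution. This includes the case $\alpha(s)=a$.
\end{lemma}

\begin{proof}
Only \eqref{Flow} needs checking. We have $H^\alpha=(N-s\alpha)\frac{r^2-\beta^2}{r(1-r^2)}$. The substitution $\rho=r(\tau)$ gives
\[
\frac{d\tau}{\tau-t}-\frac{d\tau}{1+\tau}=\frac{2\rho\,d\rho}{\rho^2-r^2},\qquad
\frac{H^\alpha(t)\,d\tau}{(\tau-t)H^\alpha(\tau)}=\frac2r\left(\frac{r^2}{\rho^2-r^2}-\frac{\beta^2}{\rho^2-\beta^2}\right)d\rho.
\]
So the right-hand side of \eqref{Flow} equals
\[
\int_\alpha^1\left(\frac1{\rho+r}+\frac{\beta^2}{r(\rho^2-\beta^2)}\right)d\rho=\log\frac{1+r}{\alpha+r}-\frac\beta r\,\partial_sc.
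\]
By \eqref{ModelDer} and \eqref{cDer}, the left-hand side is $\log\frac{1+r}{\alpha+r}+\frac\beta r\,\alpha'(s)\,\partial_\alpha c$. The two sides agree when $c$ is constant. When $\alpha=a$, the second term is absent from both.
\end{proof}

\begin{lemma}\label{Lem:Comparison}
Let $\widetilde U$ be a solution, and let $E_s=U+\log2-\widetilde U$. If $H\leq\widetilde H$ on $[0,\infty)$ at $s=s_0>0$, then the same holds for all $s\geq s_0$, and
\begin{equation}\label{Nested}
E_{s_0}(\infty)\leq E_s(\infty)\leq E_s(t)\leq E_s(0)\leq E_{s_0}(0).
\end{equation}
The statement remains true with the inequalities for $H$ and $E$ reversed. Moreover, $H\leq H^a$ for all $s>0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{Flow} in $t$, we obtain
\begin{equation}\label{HFlow}
\partial_sH(t)=1+t+t(1+t)\int_0^\infty\left(1-\frac{H(t)+H'(t)(\tau-t)}{H(\tau)}\right)\frac{d\tau}{(\tau-t)^2}.
\end{equation}
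This equation is autonomous, and its right-hand side is homogeneous of degree $0$ in $H$. It is therefore also satisfied by
\[
G=\kappa\widetilde H\big(s_0+(s-s_0)/\kappa,\,t\big)\quad(\kappa>0)\qquad\text{and by}\qquad G=\widetilde H(s+\varepsilon,t)\quad(\varepsilon>0).
\]
In both cases, $(G-H)/(1+t)$ is continuous on $0\leq t\leq\infty$, and its values at $0$ and at $\infty$ do not depend on $s$.

We claim that if this function has no zero on $[0,\infty]$ at some time, then it has none later. Suppose that it is initially positive and first vanishes at $(s,t)$. Then $0<t<\infty$ and $\partial_s(G-H)(t)\leq0$. The graphs of $G$ and $H$ have a common tangent line $\ell$ at $t$, and $\ell\geq H>0$ by concavity. But \eqref{HFlow} gives
\[
\partial_s(G-H)(t)=t(1+t)\int_0^\infty\left(\frac1{H(\tau)}-\frac1{G(\tau)}\right)\frac{\ell(\tau)\,d\tau}{(\tau-t)^2}>0,
\]
a contradiction. The negative case is the same with the signs changed.

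Letting $\kappa\to1$ from the appropriate side, we see that either inequality between $H$ and $\widetilde H$ persists. Then \eqref{Nested} follows from $\partial_tE_s=(H-\widetilde H)/(2t(1+t))$ and from the two endpoint cases of \eqref{Flow}:
\begin{equation}\label{Ends}
\partial_sE_s(0)=-\frac s2\int_0^\infty\Big(\frac1H-\frac1{\widetilde H}\Big)\frac{d\tau}\tau,\qquad
\partial_sE_s(\infty)=\frac N2\int_0^\infty\Big(\frac1H-\frac1{\widetilde H}\Big)d\tau.
\end{equation}

Finally, let $t=\sinh^2y$. As $s\to0$, Lemma \ref{Lem:Flow} shows that $H/(1+t)$ tends uniformly to $m\tanh(my)\tanh y$. On the other hand, for every $s>0$,
\[
\frac{H^a}{1+t}=\sqrt{\frac{N^2t+s^2}{1+t}}>m\tanh y,\qquad0\leq t\leq\infty.
\]
So the claim applies to $G=H^a(s+\varepsilon,\cdot)$ from all sufficiently small times on. Letting $\varepsilon\to0$ gives $H\leq H^a$.
\end{proof}

\subsection{A two-sided polynomial inequality}
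We first relate $\Delta$ to the conserved quantity $c$.

\begin{lemma}\label{Lem:Delta}
Let $a<\alpha<1$ and $c=c(s,\alpha)$. Then $\nu^{1/3}\Delta(\alpha)\leq(3c^4/4)^{1/3}$. If $c\geq0.53$ and $\nu\geq8/9$, then $\nu^{1/3}\Delta(\alpha)>0.26$.
\end{lemma}

\begin{proof}
Fix $s$ and put $b=\beta/\alpha$ and $B=1+\alpha^2-2a\alpha$. By \eqref{Split} and \eqref{cDer}, $d\Delta=b\,dc$. Also
\[
1-b^2=\frac{a(1-\alpha^2)}{\alpha(1-a\alpha)},\qquad\frac{d(b^2)}{d\alpha}=\frac{aB}{\alpha^2(1-a\alpha)^2},\qquad\frac{dc}{db}=\frac{2Nb^2\alpha^2(1-a\alpha)^3}{a(1-\alpha^2)B}.
\]
We have $1-\alpha^2\leq1-a\alpha\leq1-a^2\leq B$. Since $(1-\alpha^2)+B=2(1-a\alpha)$, the inequality of the means gives $(1-\alpha^2)B^2\leq\frac{32}{27}(1-a\alpha)^3$. As $\nu=Na(1-a^2)$, it follows that
\[
\frac{27}{16}\nu b^2\leq\frac{dc}{db}\leq\frac{2\nu b^2}{(1-b^2)^2},\qquad\text{and hence}\qquad\frac9{16}\nu b^3\leq c\leq\frac{2\nu b^3}{3(1-b^2)^{3/2}}.
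\]
Thus $b\leq(16c/(9\nu))^{1/3}$, and integration in $c$ gives the upper bound. For $c\leq2\nu/3$ we also get $b\geq2^{-1/2}(3c/(2\nu))^{1/3}$. Integration over $0\leq c\leq0.53$ gives
\[
\nu^{1/3}\Delta\geq\frac3{4\sqrt2}\Big(\frac32\Big)^{1/3}(0.53)^{4/3}>0.26.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Bounds}]
We have $H\leq H^a$, and $H\not\equiv H^a$ because $H^a$ is not rational. By \eqref{Ends}, $\delta$ decreases strictly with $s$. We shall also use that $\nu<2m$, and that $\nu$ increases with $s$ and $m$, since $\frac1\nu=\frac1s+\frac s{m(m+2s)}$.

\emph{The data at $s=1$.} Write $N_1=m+1$. Since $D(1,m)=2/N_1$,
\begin{equation}\label{DeltaOne}
\delta(1,m)=\log\frac{4(m+1)m^{m/2}}{(m+2)^{1+m/2}}.
\end{equation}
Its derivative in $m$ is $1/N_1-\artanh(1/N_1)<0$. So it decreases from $\delta(1,1)<0.432$ to $\log(4/e)>0.38$. Next, by \eqref{Model}, the value of $E^\alpha(\infty)$ at $s=1$ is
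\[
\psi(\alpha)=\artanh\alpha+\frac{N_1}2\log(1-\alpha^2).
\]
This function decreases on $[1/N_1,1)$. Its power series gives $\psi(1/N_1)\geq1/(2N_1)$. For $\alpha=2/N_1$ and $N_1\geq3$, it gives
\begin{equation}\label{Psi}
0>\psi(\alpha)=-\sum_{j\geq1}\frac{j\,\alpha^{2j+1}}{(j+1)(2j+1)}\geq-\frac{\alpha^3}{6(1-\alpha^2)}\geq-\frac4{15N_1}.
\end{equation}
In particular, by \eqref{Nested},
\begin{equation}\label{Uniform}
\frac1{2N_1}\leq E^a(t)\leq\delta(s,m)\qquad(s\geq1,\ t\geq0).
\end{equation}

Let $t=\sinh^2y$, $w=N_1^2t$ and $\alpha=\kappa/N_1<1$. At $s=1$,
\[
\frac{H^2}{1+t}-w=\frac w{\sinh^2(N_1y)},\qquad\frac{(H^\alpha)^2}{1+t}-w=\frac{\kappa^2-\kappa(\kappa-2)w}{\kappa^2+w}.
\]
The polynomial $\sinh^2(N_1y)=\frac12(T_{N_1}(1+2t)-1)$ has non-negative coefficients in $t$. So it is at least $w\big(1+\frac13(N_1^2-1)t\big)\geq w(1+w/4)$. In the other direction,
\[
\frac w{\sinh^2(N_1y)}\geq\frac w{\sinh^2\sqrt w}\geq e^{-w/3}\geq\frac{6-w}{6+w}\geq\frac{25-5w}{25+4w}.
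\]
Hence, at $s=1$, we have $H\leq H^\alpha$ for $\kappa=2$ and $H\geq H^\alpha$ for $\kappa=5/2$. We continue these two functions to $s\geq1$ by Lemma \ref{Lem:Model}. By \eqref{cDer}, their conserved quantities are
\begin{equation}\label{cValue}
c=\int_1^\kappa\sqrt{1-\frac1x}\ \frac{\sqrt{1-x/N_1^2}}{1-x^2/N_1^2}\,dx.
\end{equation}

\emph{The lower bound for $s\geq1$.} If $m=1$, then $\nu\geq3/4$, and $\delta\geq1/4$ by \eqref{Uniform}. This suffices. Let $m\geq2$, so that $\nu\geq8/9$, and take $\kappa=2$. The second factor in \eqref{cValue} is at least $1$, so $c\geq\sqrt2-\log(1+\sqrt2)>0.53$. By \eqref{Split}, \eqref{Nested}, \eqref{Psi} and \eqref{Uniform},
\[
\delta\geq\Delta(\alpha(s))+\psi(2/N_1)\geq\Delta(\alpha(s))-\tfrac8{15}\delta.
\]
Lemma \ref{Lem:Delta} yields $\nu^{1/3}\delta>\frac{15}{23}\cdot0.26>\frac16$.

\emph{The upper bound for $s\geq1$.} If $\nu\leq12$, then $\nu^{1/3}\delta<0.432\cdot12^{1/3}<1$. Otherwise $N_1\geq8$, and we take $\kappa=5/2$. The Cauchy--Schwarz inequality in \eqref{cValue} gives
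\[
c\leq\frac{256}{231}\sqrt{\frac32\Big(\frac32-\log\frac52\Big)}<1.04.
\]
By the reversed form of \eqref{Nested}, $\delta\leq\Delta(\alpha(s))+\psi(5/(2N_1))<\Delta(\alpha(s))$. Lemma \ref{Lem:Delta} yields $\nu^{1/3}\delta<1$.

\emph{The range $1/2\leq s<1$.} Here $4/9\leq\nu<1$ and $\delta>0.38$, which gives the lower bound. The inequality $C^+_{1,m}\geq C_{1,m}$ reads $2\delta(1/2,m)\leq\log2+\delta(1,2m)$. Hence $\delta<1$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of parts (1) and (3) of Theorem \ref{Thm:Size}]
Part (1) and the monotonicity in $k$ follow from Proposition \ref{Prop:Bounds}, Lemma \ref{Lem:Reduction} and \eqref{Dictionary}. Part (1) shows that the constants $2$ and $4$ are valid and optimal. By \eqref{DeltaOne}, $\delta(k,2n)\leq\delta(1,2)=\log\frac32$. Thus $C_{k,n}\geq\frac43M_{k,n}$, with equality for $k=n=1$.
\end{proof}

\section{The limit of the correction term}\label{Sec:Limit}

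Here we prove Proposition \ref{Prop:Limit}, which by \eqref{Dictionary} is all that remains of Theorem \ref{Thm:Size}. We use the comb representation of MacLane and Vinberg, as presented in \cite[Section 2]{EY}. Let
\[
\Omega=\mathbb C\setminus\bigcup_{j\geq0}\{\Re w\leq0,\ \Im w=\pi j\}.
\]
By \cite[Theorem 2]{EY}, there is an entire function $A$ in the Laguerre--P\'olya class such that $\log A$ maps the upper half-plane $\mathbb H$ conformally onto $\Omega$. We normalize it so that $0$ and $-1$ go to the tips $0$ and $i\pi$. Then the zeros of $A$ are negative, $A'(0)=0$, and $\log A$ is strictly concave on $[0,\infty)$.

\begin{proof}[Proof of Proposition \ref{Prop:Limit} and Remark \ref{Rmk:Gamma}]
Let $s,m\to\infty$ along any sequence. We use \eqref{Model} and \eqref{Split} with $\alpha=\sqrt{1-x_m^2}$. Introduce the variables
\[
\xi=\frac r\alpha=\frac1\alpha\sqrt{1-\frac{x_m^2}{x^2}},\qquad z=\frac{\xi^2}{\lambda^2},
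\]
where $\lambda>0$ is chosen so that $z=-1$ at $x=x_{m-1}$. The point $x=1$ corresponds to $\xi=1$.

\emph{Step 1: the local limit.} Let $W=\log F$ on $\mathbb H$, with $W(x_m)=0$. Since $\Im W'<0$, the function $W$ is univalent. Its boundary values show that its image is the strip $-\pi s/2<\Im w<\pi(m+s/2)$ with the first $m+1$ slits of $\Omega$ removed. The first quadrant is mapped onto $\Omega\cap\{-\pi s/2<\Im w<\pi m/2\}$, and $z$ maps this quadrant conformally onto $\mathbb H$.

The imaginary part of $\log A$ is bounded on bounded subsets of $\mathbb H$. Hence $\Theta=z\circ W^{-1}\circ\log A$ is defined and univalent on half-discs that exhaust $\mathbb H$. It takes values in $\mathbb H$ and is real on their diameters. By reflection it is univalent on the full discs, and it fixes $0$ and $-1$. The Koebe distortion theorem shows that $\Theta$ tends to the identity, locally uniformly in $\mathbb C$.

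Consequently $F$, as a function of $z$, tends to $A$. The map $\Theta$ sends the positive part of its diameter into $(0,\lambda^{-2})$, so $\lambda\to0$.

On $[-x_m,x_m]$, write $F=\cos\phi$, where $\phi$ increases from $0$ to $m\pi$ as $x$ decreases. For $\phi<m\pi/2$, put $z=-Y(\phi)^2$ with $Y\geq0$. Define $Y_\infty$ in the same way from $A(-Y_\infty^2)=\cos\phi$. Then $-Y^2=\Theta(-Y_\infty^2)$, so
\begin{equation}\label{YLimit}
Y/Y_\infty\to1,\qquad Y'/Y_\infty'\to1,\qquad\text{uniformly for bounded }\phi>0.
\end{equation}

\emph{Step 2: localization.} The function $\Re E^\alpha$ extends to an even harmonic function of $x$ off $[-x_m,x_m]$, including at infinity. It is bounded apart from logarithmic singularities at the zeros of $P$. On the segment, $r$ is imaginary, and \eqref{Model} gives $\Re U^\alpha=-\frac s2\log(1-x^2)$. So the boundary values are $\log|2F|$.

Write $e(\xi)$ for this function in the variable $\xi$, which ranges over the right half-plane. For $0<\xi\leq1$, Poisson's formula reads
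\[
e(\xi)=\frac1\pi\int_0^{m\pi}\log|2\cos\phi|\,d\vartheta(\phi),\qquad\vartheta=\frac\pi2-\arctan\frac{\xi\alpha\,x(\phi)}{\sqrt{x_m^2-x(\phi)^2}}.
\]
Here $\vartheta(m\pi-\phi)=\pi-\vartheta(\phi)$, and $\vartheta=\arctan(\lambda Y/\xi)$ for $\phi<m\pi/2$.

We claim that $\vartheta$ extends to a univalent function in the strip $0<\Re\phi<m\pi$. Indeed, $\log\cos\phi$ maps the lower half of this strip conformally onto $\Omega\cap\{0<\Im w<m\pi\}$. By reflection, $x(\phi)=W^{-1}(\log\cos\phi)$ is univalent in the strip and omits the real points with $|x|\geq x_m$. The function $x/\sqrt{x_m^2-x^2}$ maps the complement of those points conformally onto $\mathbb C\setminus\pm i[1,\infty)$. Multiplication by $\xi\alpha<1$ sends the last domain into itself, and $\arctan$ is univalent there. This proves the claim.

For $1\leq\phi\leq m\pi/2$, the strip contains the disc with centre $\phi$ and radius $\phi$. The coefficient bounds for univalent functions give $|\vartheta''|\leq4\vartheta'/\phi$ and $|\vartheta^{(j+1)}|\leq C_j\vartheta'/\phi^j$. Hence
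\[
|\vartheta^{(j+1)}(\phi)|\leq C_j\,\vartheta'(1)\,\phi^{4-j},\qquad j\geq0.
\]
The periodic function $\log|2\cos\phi|$ has mean zero, so it has bounded antiderivatives of every order. Fix a smooth $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $1\leq T\leq m\pi/4$. In the part of Poisson's integral carrying the factor $1-\chi(\phi/T)-\chi((m\pi-\phi)/T)$, integrate by parts six times. We obtain, with an absolute implied constant,
\begin{equation}\label{Local}
e(\xi)=\frac2\pi\int_0^{2T}\chi(\phi/T)\log|2\cos\phi|\ d\arctan\frac{\lambda Y(\phi)}\xi+O\Big(\frac{\lambda Y'(1)}{\xi T}\Big).
\end{equation}

In \eqref{Local}, pass to the limit along the sequence using \eqref{YLimit}, and then let $T\to\infty$. By the Cauchy criterion, $e(\lambda Z)$ has a limit $e_\infty(Z)$ for each fixed $Z\geq1$. In the same way,
\[
\frac{e(1)}\lambda\to c_0:=\lim_{T\to\infty}\frac2\pi\int_0^{2T}\chi(\phi/T)\log|2\cos\phi|\,dY_\infty(\phi).
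\]
The same estimate gives $Ze_\infty(Z)\to c_0$ as $Z\to\infty$. These limits depend only on $A$.

\emph{Step 3: matching.} For $0<\xi<1$, formula \eqref{Model} gives
\begin{align*}
\log(2F)-e(\xi)&=N\artanh(\alpha\xi)-s\artanh\xi\\
&=(N\alpha-s)\artanh\xi-N\alpha(1-\alpha^2)\int_0^\xi\frac{x^2\,dx}{(1-x^2)(1-\alpha^2x^2)}.
\end{align*}
At $\xi=\lambda Z$, the left-hand side converges, and the right-hand side is
\[
(N\alpha-s)\lambda\,\big(Z+o(1)\big)-N\alpha(1-\alpha^2)\lambda^3\big(Z^3/3+o(1)\big).
\]
Taking $Z=1,2$, we find that $(N\alpha-s)\lambda\to c_1$ and $N\alpha(1-\alpha^2)\lambda^3\to c_3\geq0$, where $c_1$ and $c_3$ depend only on $A$. Therefore
\begin{equation}\label{AExpansion}
\log\big(2A(Z^2)\big)=-\frac{c_3}3Z^3+c_1Z+\frac{c_0+o(1)}Z,\qquad Z\to\infty.
\end{equation}
By strict concavity, $\log A$ decreases at least linearly at $+\infty$. So $c_3>0$.

It follows that $|\alpha-a|=O(\lambda^2)\,\alpha(1-\alpha^2)$. Thus $x(1-x^2)\sim\alpha(1-\alpha^2)$, uniformly for $x$ between $a$ and $\alpha$. Hence $\nu\lambda^3\to c_3$ and $\Delta(\alpha)/\lambda\to c_1^2/(2c_3)$. Since $\delta=e(1)+\Delta(\alpha)$ by \eqref{Split},
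\[
\nu^{1/3}\delta\longrightarrow\gamma:=c_3^{1/3}\Big(c_0+\frac{c_1^2}{2c_3}\Big).
\]
In the variable $c_3^{2/3}(Z^2-2c_1/c_3)$, the expansion \eqref{AExpansion} takes the form stated in Remark \ref{Rmk:Gamma}.
\end{proof}

\section{Relation between the optimal kernels and the Landau kernels}\label{Sec:Kernel}

The estimate \eqref{Uniform} determines the Laplace transform of an optimal kernel up to a factor $1+o(1)$. Log-concavity lets us pass from the transform to the individual weights, by a local limit argument of a standard type.

\begin{lemma}\label{Lem:Local}
Let $(X,Y)$ run through a sequence of pairs of integer-valued random variables, each with a positive log-concave distribution on a finite interval. Assume that $\mathbb EX=0$, and put $\sigma=\max(1,\sqrt{\mathbb EX^2})$. Then $\mathbb Ee^{|X|/(6\sigma)}$ is bounded. If $\mathbb Ee^{xY/\sigma}/\mathbb Ee^{xX/\sigma}\to1$ for all $|x|\leq1/10$, then $\mathbb P(Y=0)/\mathbb P(X=0)\to1$.
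\end{lemma}

\begin{proof}
The sequences $\mathbb P(X\geq i)$ and $\mathbb P(X<i)$ are log-concave, and likewise for $Y$. Let $l=\lceil2\sigma\rceil\leq3\sigma$. Chebyshev's inequality gives $\mathbb P(X\geq-l)\geq\frac34$ and $\mathbb P(X\geq l)\leq\frac14$. Hence $\mathbb P(X\geq(2j+1)l)\leq3^{-j}$ for $j\geq0$. The same holds for $-X$, and the first claim follows.

It suffices to prove the second claim along a subsequence of any given subsequence. So assume that $\sigma$ has a limit in $[1,\infty]$, and that $X/\sigma$ converges in law to some $\Xi$. Then $\mathbb E\Xi=0$. By the continuity theorem for moment generating functions, $Y/\sigma$ also converges in law to $\Xi$.

If $\sigma$ is bounded, then $X$ and $Y$ converge to the same unimodal law on $\mathbb Z$. It has mean $0$, and therefore positive mass at $0$, so we are done.

If $\sigma\to\infty$, then $\Xi$ has variance $1$, and $G(x)=\mathbb P(\Xi\geq x)$ lies in $(0,1)$ near $0$. Both $G$ and $1-G$ are log-concave there. Comparing their one-sided derivatives shows that $G'(0)$ exists. Also $G'(0)<0$, since $G$ is log-concave on $(-\infty,0]$ and $G(0)<G(-\infty)$. Slopes of convergent concave functions converge at every point where the limit is differentiable. Thus
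\[
\sigma\log\frac{\mathbb P(X\geq1)}{\mathbb P(X\geq0)}\to\frac{G'(0)}{G(0)},
\]
that is, $\sigma\mathbb P(X=0)\to-G'(0)>0$. The same argument applies to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Kernel}]
Let $u$ be $u_{k,n}$ or $u^+_{k,n}$, let $\Lambda=\Lambda_{k,n}$, and let $L=4n(n+k)$. Put $G_u(y)=\sum_ju(j)e^{2jy}$, and define $G_\Lambda$ similarly. The function $U^a$ for $(k,2n)$ is twice the one for $(k/2,n)$. So in both cases \eqref{Uniform} and Proposition \ref{Prop:Bounds} give, uniformly in $y\geq0$,
\[
\log G_u(y)=\int_0^y\mu_0+o(1),\qquad\mu_0(y)=\sqrt{L+k^2\coth^2y}-k\coth y.
\]
Here $\mu_0$ is the derivative of $U^a(\sinh^2y)$ for $(s,m)=(k,2n)$. It increases from $0$ to $2n$ and satisfies $\mu_0^2+2k\mu_0\coth y=L$. Differentiating this relation gives
\[
\mu_0'\leq\frac{\mu_0}{\sinh y\cosh y}\leq\frac L{2k}.
\]

The function $G_\Lambda$ is the Gegenbauer polynomial of degree $2n$ and parameter $k$ in $\cosh y$, normalized by $G_\Lambda(0)=1$; see \cite[Sections 4.7 and 4.9]{Sz}. Thus $G_\Lambda''+2k\coth y\,G_\Lambda'=LG_\Lambda$. The function $\mu=G_\Lambda'/G_\Lambda$ increases from $0$ to $2n$, and
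\begin{equation}\label{Riccati}
\mu'=L-\mu^2-2k\mu\coth y=(\mu_0-\mu)(\mu+L/\mu_0).
\end{equation}
So $\mu\leq\mu_0$. At a maximum point of $\mu_0-\mu$ we have $\mu'=\mu_0'$, and \eqref{Riccati} gives $\mu_0-\mu\leq n/k$. Hence
\[
0\leq\mu_0-\mu-\frac{\mu\mu'}{L+\mu^2}=\frac{L(\mu_0-\mu)\,\mu'}{(L+\mu\mu_0)(L+\mu^2)}\leq\frac{n\,\mu'}{kL}.
\]
The integral of the right-hand side is at most $1/(2k)$. By evenness, we conclude that
\begin{equation}\label{Transform}
G_u(y)=(1+o(1))\sqrt{1+\mu(y)^2/L}\ G_\Lambda(y),\qquad\text{uniformly in }y\in\mathbb R.
\end{equation}
We also need a bound for $\mu'$. The Gegenbauer polynomial is even and has all its zeros in $(-1,1)$, so $\mu(y)/\sinh2y$ decreases for $y>0$. Therefore $\mu'\leq2\mu\coth y\leq L/k$.

Letting $y\to\infty$ in \eqref{Transform} proves the theorem for $|j|=n$. Now take any sequence $(k,n,j)$ with $|j|<n$ and $\min(k,n)\to\infty$. Choose $y$ with $\mu(y)=2j$, and define
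\[
\mathbb P(X=i-j)=\frac{\Lambda(i)e^{2iy}}{G_\Lambda(y)},\qquad\mathbb P(Y=i-j)=\frac{u(i)e^{2iy}}{G_u(y)}.
\]
Both distributions are log-concave, the second by Theorem \ref{Thm:Shape}. We have $\mathbb EX=0$ and $\mathbb EX^2=\mu'(y)/4$, so $\sigma=o(\sqrt L)$. For $|x|\leq1/10$, the first claim of Lemma \ref{Lem:Local} gives
\[
\mu\Big(y+\frac x{2\sigma}\Big)-\mu(y)=\frac{2\,\mathbb E(Xe^{xX/\sigma})}{\mathbb Ee^{xX/\sigma}}=O(\sigma)=o(\sqrt L).
\]
Together with \eqref{Transform}, this verifies the hypothesis of the second claim. Therefore
\[
\frac{u(j)}{\Lambda(j)}\sim\frac{G_u(y)}{G_\Lambda(y)}\sim\sqrt{1+4j^2/L}.\qedhere
\]
\end{proof}

\section{Case of \texorpdfstring{$\ell^p$}{lp} norms}\label{Sec:Lp}

In this section, $M=M_{k,n}$, $N=2n+k$, $R=2\sqrt{n(n+k)}$ and $\nu=\nu_{k,n}=kR^2/N^2$. All implied constants are absolute. A convolution operator has the same norm on $\ell^p$ and on $\ell^{p'}$, where $1/p+1/p'=1$. So we assume that $1\leq p\leq2$. The lower bound rests on an identity that represents $M$ through oscillatory integrals.

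\begin{lemma}\label{Lem:Dual}
Every $u\in\mathcal F_n$ satisfies $\|\nabla^ku\|_{p}\gtrsim M\nu^{1/2}R^{-1/p'}$.
\end{lemma}

\begin{proof}
Write $(1-z)^k\sum_ju(j)z^{n+j}=\sum_{j=0}^Ng_jz^j$, so that $g$ is a shift of $\nabla^ku$. Let $\rho=\sqrt{n/(n+k)}$ and $B_\pm(w)=(\rho\pm w)/(1\pm\rho w)$. The function
\[
\sum_{j=0}^Ng_jB_+^jB_-^{N-j}=(B_--B_+)^k\sum_ju(j)B_+^{n+j}B_-^{n-j}
\]
is analytic in the closed unit disc. Its Taylor series begins with $(-2(1-\rho^2))^k\rho^{2n}w^k=(-1)^kMw^k$. Hence, with $w=e^{i\theta}$,
\begin{equation}\label{DualIdentity}
(-1)^kM=\sum_jg_jh_j,\qquad h_j=\frac1{2\pi}\int_0^{2\pi}B_+^jB_-^{N-j}w^{-k}(1-w^4)\,d\theta.
\end{equation}

Put $x=\cos\theta$, $y_j=(2j-N)/R$ and $B_+^jB_-^{N-j}w^{-k}=e^{i\Psi}$. The derivative of $\arg B_\pm$ in $\theta$ is $k/(N\pm Rx)$. Thus
\[
\Psi'=\frac{\nu\,x(x-y_j)}{1-R^2x^2/N^2},\qquad\text{while}\qquad1-w^4=-4iw^2x\sin\theta.
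\]
For $\varepsilon>0$, the set $|x-y_j|<\varepsilon$ contributes $O(\varepsilon)$ to $h_j$. The rest of the circle consists of at most two arcs, on which the integrand is
\[
-\frac4\nu\,(e^{i\Psi})'\ \frac{w^2\sin\theta\,(1-R^2x^2/N^2)}{x-y_j}.
\]
The last fraction has supremum and total variation $O(1/\varepsilon)$ on these arcs. An integration by parts bounds their contribution by $O(1/(\nu\varepsilon))$.

If $|y_j|<2$, take $\varepsilon=\nu^{-1/2}$. Otherwise take $\varepsilon=|y_j|/2$, for which the first set is empty. Since $\nu\gtrsim1$, we get $|h_j|\lesssim\nu^{-1/2}(1+|y_j|)^{-1}$. So $\|h\|_{p'}\lesssim\nu^{-1/2}R^{1/p'}$ for $p'\geq2$, and H\"older's inequality in \eqref{DualIdentity} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lp}]
We choose an auxiliary sequence $f$ and two neighbouring pairs $(k_\pm,n_\pm)$.
\begin{itemize}
\item If $k\leq n$, let $l=\lfloor n/(2k)\rfloor$ and $(k_\pm,n_\pm)=(k,n\pm l)$. Let $f$ be the triangular kernel $f(j)=(l+1-|j|)_+/(l+1)^2$.
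\item If $k>n$, let $l=\lfloor k/(2n)\rfloor$ and $(k_\pm,n_\pm)=(k\pm l,n)$. Let $f=2^{-l}\nabla^l\mathbf 1_{\{0\}}$.
\end{itemize}
In both cases $\|f\|_1=1$. We have $\|f\|_\infty\lesssim k/n$ in the first case and $\|f\|_\infty\lesssim\sqrt{n/k}$ in the second. Thus $\|f\|_\infty\lesssim\nu/R$, and so
\begin{equation}\label{fNorm}
\|f\|_p\lesssim(\nu/R)^{1/p'}.
\end{equation}
The derivatives of $\log(2^{-k}M_{k,n})$ in $n$ and $k$ are $-\log(1+k/n)$ and $-\log(1+n/k)$. Therefore replacing $(k,n)$ by $(k_\pm,n_\pm)$ changes $2^{-k}M$ by at most a bounded factor. The same is true of $\nu$ and $R$.

For any $u\in\mathcal F_n$, we have $\nabla^k(u*f)=2^{k-k_+}\nabla^{k_+}\widetilde u$. Here $\widetilde u\in\mathcal F_{n_+}$ is $u*f$ in the first case and $u$ in the second. Lemma \ref{Lem:Dual} and \eqref{fNorm} give
\[
\frac{\|\nabla^k(u*f)\|_p}{\|f\|_p}\gtrsim M\nu^{1/2-1/p'}=M\nu^{1/p-1/2},
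\]
which is the lower bound.

For the upper bound, take $u=u^+_{k_-,n_-}*f$ in the first case and $u=u^+_{k_-,n_-}$ in the second. This kernel is positive and belongs to $\mathcal F_n^+$. The sequence
\[
g=\nabla^ku=2^{k-k_-}\big(\nabla^{k_-}u^+_{k_-,n_-}\big)*f
\]
satisfies $|\widehat g|\lesssim M|\widehat f|$ by Theorem \ref{Thm:Size}. Hence
\[
\|\widehat g\|_\infty\lesssim M,\qquad\|g\|_2^2\lesssim M^2\nu/R.
\]

It remains to see that $g$ is concentrated at scale $R$. Consider
\[
\Phi(\zeta)=\sum_jg(j)e^{-i(2j+k)\zeta}=(2i\sin\zeta)^k\,\widehat u(2\zeta).
\]
The products of $\sin^k\zeta$ with the Gegenbauer polynomials of parameter $k$ and degree $d$ in $\cos\zeta$ are orthogonal on $(0,\pi)$. They are eigenfunctions of $-\partial_\zeta^2+k(k-1)/\sin^2\zeta$ with eigenvalues $(d+k)^2$ \cite[Section 4.7]{Sz}. The function $\Phi$ is a combination of those with $d\leq2n$, so
\[
\int_0^\pi|\Phi'|^2\leq\big(N^2-k(k-1)\big)\int_0^\pi|\Phi|^2\leq2R^2\int_0^\pi|\Phi|^2.
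\]
This says that $\sum_j(2j+k)^2g(j)^2\leq2R^2\|g\|_2^2$. By the Cauchy--Schwarz inequality,
\[
\|g\|_1^2\leq3R^2\|g\|_2^2\sum_j\frac1{R^2+(2j+k)^2}\lesssim R\|g\|_2^2\lesssim M^2\nu.
\]
The Riesz--Thorin theorem now bounds the norm of convolution with $g$ on $\ell^p$ by
\[
\|g\|_1^{2/p-1}\|\widehat g\|_\infty^{2-2/p}\lesssim M\nu^{1/p-1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A. Bergman and O. Rubin, \emph{Chebyshev polynomials corresponding to a vanishing weight}, arXiv:2309.02047.

\bibitem{BE} B. Buchecker and B. Eichinger, \emph{Scaling limits of Chebyshev polynomials at a hard edge}, arXiv:2611.16580.

\bibitem{CR} J. S. Christiansen and O. Rubin, \emph{Chebyshev polynomials related to Jacobi weights}, arXiv:2409.02623.

\bibitem{EY} A. Eremenko and P. Yuditskii, \emph{Comb functions}, Contemp. Math. 578 (2012), 99--118; arXiv:1109.1464.

\bibitem{GGM} J. Gait\'an, C. Garz\'on and J. Madrid, \emph{The smoothest average and some extremal problems for polynomials}, arXiv:2604.25074.

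\bibitem{GR} L. Goldstein and G. Reinert, \emph{Stein's method and the zero bias transformation with application to simple random sampling}, Ann. Appl. Probab. 7 (1997), 935--952.

\bibitem{HNOR} R. Hindov, S. Nitzan, J.-F. Olsen and E. Rydhe, \emph{A sharp discrete Sobolev inequality and left inverses of higher order differences}, arXiv:2610.19010.

\bibitem{KG} J. Keilson and H. Gerber, \emph{Some results for discrete unimodality}, J. Amer. Statist. Assoc. 66 (1971), 386--389.

\bibitem{KS} N. Kravitz and S. Steinerberger, \emph{The smoothest average: Dirichlet, Fej\'er and Chebyshev}, Bull. Lond. Math. Soc. 53 (2021), 1801--1815.

\bibitem{LSV} M. Lachance, E. B. Saff and R. S. Varga, \emph{Inequalities for polynomials with a prescribed zero}, Math. Z. 168 (1979), 105--116.

\bibitem{LS} D. S. Lubinsky and E. B. Saff, \emph{Strong asymptotics for extremal polynomials associated with weights on $\mathbb R$}, Lecture Notes in Math. 1305, Springer, 1988.

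\bibitem{NSZ} G. Novello, K. Schiefermayr and M. Zinchenko, \emph{Weighted Chebyshev polynomials on compact subsets of the complex plane}, Oper. Theory Adv. Appl. 285 (2021), 357--370.

\bibitem{Ri} S. Richardson, \emph{A sharp Fourier inequality and the Epanechnikov kernel}, J. Fourier Anal. Appl. 32 (2026), Paper No. 14.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{St} S. Steinerberger, \emph{Fourier uncertainty principles, scale space theory and the smoothest average}, Math. Res. Lett. 28 (2021), 1851--1874.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
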